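\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LP}{\mathbf{P}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\scr}{s_{\textup{crit}}}

\begin{document}

\title[Almost sure well-posedness of the cubic NLS on $\R^d$]
{A short proof of almost sure well-posedness for the cubic
nonlinear Schr\"odinger equation on $\R^d$, $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the cubic nonlinear Schr\"odinger equation (NLS) on $\R^d$,
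$d\geq 3$, with Wiener randomized data in $H^s$. B\'enyi, Oh, and Pocovnicu
showed that for $s>\frac{d-1}{d+1}\cdot\frac{d-2}{2}$ it is almost surely
locally well-posed, with the nonlinear part of the solution in the critical
space $H^{\frac{d-2}{2}}$. We give a short proof of this theorem, with the
same range of $d$ and $s$ and the same probability bound. The proof is a
contraction in $L^1_tL^2_x$, in which one weighted $L^2$ estimate replaces the
case analysis of frequency interactions. It also yields small data global
existence and scattering.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This note concerns the cubic nonlinear Schr\"odinger equation (NLS) in
dimension $d\geq 3$:
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t u+\Delta u=\pm\N(u),\qquad \N(u):=|u|^2u,\\
u|_{t=0}=u_0\in H^s(\R^d).
\end{cases}
\end{equation}
Scaling singles out the exponent $\scr:=\frac{d-2}{2}$. The problem is locally
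well-posed for $s\geq\scr$ \cite{CW} and ill-posed for $s<\scr$ \cite{CCT}.
Since the work of Bourgain \cite{Bo96} and Burq-Tzvetkov \cite{BT}, it has been
understood that random data can behave better than this threshold suggests.
One writes $u=z+v$, where $z=S(t)u_0$ and $S(t):=e^{it\Delta}$, and shows that
the nonlinear part $v$ is smoother than $z$.

B\'enyi-Oh-Pocovnicu \cite{BOP2} carried this out for \eqref{NLS}, obtaining
$v\in C_tH^{\scr}_x$ whenever
\[
s>s_d:=\frac{d-1}{d+1}\cdot\frac{d-2}{2}.
\]
Their proof uses the duality, transference, and interpolation theory of the
$U^p$- and $V^p$-spaces, and its main estimate is divided into fourteen cases.
A version in $X^{s,b}$-spaces for $d=4$ is in \cite{BOP1}. The range of $s$ was
later enlarged for $d=3$ in \cite{BOP3} and by Shen-Soffer-Wu \cite{SSW}, again
with $U^p$- and $V^p$-spaces. It was enlarged for $d=4$ by
Dodson-L\"uhrmann-Mendelson \cite{DLM}, and for all $d\geq3$ by
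Casteras-F\"oldes-Uraltsev \cite{CFU1,CFU2}, with spaces built from directional
maximal function and local smoothing estimates. Pocovnicu-Wang \cite{PW} found
a short construction of solutions from the dispersive estimate. It places $v$
in $L^p$-based spaces with no more derivatives than the data, so it does not
give $v\in C_tH^{\scr}_x$.

Our aim is a short proof of the theorem of \cite{BOP2}, including this gain of
derivatives. We do not recover the larger ranges of $s$ just mentioned.

\subsection{The Wiener randomization}
Fix $\psi\in\mathcal S(\R^d)$, supported in $[-1,1]^d$, whose integer
translates sum to $1$. Let $g_n$, $n\in\Z^d$, be complex random variables on
$(\Omega,\mathcal F,P)$. We assume that all their real and imaginary parts are
independent, have mean zero, and satisfy
\begin{equation}\label{subg}
\mathbb E\,e^{\beta\operatorname{Re}g_n}\leq e^{c_0\beta^2},\qquad
\mathbb E\,e^{\beta\operatorname{Im}g_n}\leq e^{c_0\beta^2}
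\qquad(\beta\in\R)
\end{equation}
for some $c_0>0$. As in \cite{BOP1,BOP2} (see also \cite{ZF,LM}), the
\emph{Wiener randomization} of $\phi\in H^s(\R^d)$ is
\[
\phi^\omega:=\sum_{n\in\Z^d}g_n(\omega)\,\psi(D-n)\phi .
\]
We always take $\phi\neq0$. Constants depend only on $d$, $s$, $\psi$, and
$c_0$.

\subsection{Main results}
Solutions are understood in the sense of the Duhamel formula. The first
statement is \cite[Theorem 1.1]{BOP2}.

\begin{theorem}[Almost sure local well-posedness]\label{THM:1}
Let $d\geq3$ and $s>s_d$. There are $C,c,\gamma>0$ such that, to every
$\phi\in H^s(\R^d)$ and $0<T\leq1$, there corresponds an event $\Omega_T$ for
which the following hold.
\begin{itemize}
\item[(i)] $P(\Omega_T^c)<C\exp\big(-\frac{c}{T^\gamma\|\phi\|_{H^s}^2}\big)$.
\item[(ii)] If $\omega\in\Omega_T$, then \eqref{NLS} with $u_0=\phi^\omega$ has
a solution $u\in C([-T,T];H^s)$ with
\[
u\in S(t)\phi^\omega+C\big([-T,T];H^{\frac{d-2}{2}}(\R^d)\big).
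\]
It belongs to $C_tL^2_x\cap L^3_tL^{3d}_x$ and is the only solution in that
space.
\end{itemize}
\end{theorem}

The same argument, run on the whole line, gives \cite[Theorem 1.2]{BOP2}.

\begin{theorem}[Small data global well-posedness and scattering]\label{THM:2}
Let $d\geq3$ and $s>s_d$. There are $C,c>0$ such that, to every
$\phi\in H^s(\R^d)$ and $\eps>0$, there corresponds an event $\Omega_\eps$ for
which the following hold.
\begin{itemize}
\item[(i)] $P(\Omega_\eps^c)<C\exp\big(-\frac{c}{\eps^2\|\phi\|_{H^s}^2}\big)$.
\item[(ii)] If $\omega\in\Omega_\eps$, then Theorem \ref{THM:1} \textup{(ii)}
holds with $\R$ in place of $[-T,T]$ and $\eps\phi^\omega$ in place of
$\phi^\omega$.
\item[(iii)] For this solution, $S(-t)u(t)-\eps\phi^\omega$ converges in
$H^{\frac{d-2}{2}}(\R^d)$ as $t\to\pm\infty$.
\end{itemize}
\end{theorem}

We take for granted one non-endpoint Strichartz estimate and the inequalities
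of Bernstein and Khintchine. Everything else is proved below. The argument
rests on three observations.

First, a Strichartz norm of a Duhamel integral is controlled by testing the
\emph{absolute value} of the forcing term against \emph{free} waves $w$
(Lemma \ref{LEM:test}). We may therefore bound the nonlinearity pointwise.
Second, the only term that must gain derivatives is then of the form
$\iint U^2|z_K||w|$, where $z_K$ is a dyadic piece of $z$ and $U$ is a majorant
of $u$. This is the square of a weighted $L^2$-norm of $U$. By the triangle
inequality we can treat one dyadic piece of $z$ or $v$ at a time, and no
mixed terms appear. Third, the bilinear estimate for a piece of $v$ is needed
only at the regularity $s$ of the data. At that regularity the nonlinearity
lies in $L^1_tL^2_x$, so Minkowski's inequality is the only transference
principle required.

\begin{remark}[Uniqueness]
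In \cite{BOP2}, uniqueness is that of the fixed point $v$ in a ball of a
$U^2$-based space of regularity $\scr$. That space embeds in $L^3_tL^{3d}_x$ by
the Strichartz and Sobolev inequalities, and $z\in L^3_tL^{3d}_x$ almost
surely. Thus the uniqueness in Theorem \ref{THM:1} contains that of
\cite{BOP2}. See also Remark \ref{REM:uniq}.
\end{remark}

\begin{remark}[Sources]
The mechanism of the gain is that of \cite{BOP1,BOP2}: the bilinear estimate of
Bourgain \cite{Bo98} and Ozawa-Tsutsumi \cite{OT} is used twice and balanced
against the improved integrability of $z$. Lemmata \ref{LEM:prob} and
\ref{LEM:bil} are known, and we include their usual proofs. Lemma
\ref{LEM:test} is a relative of the Christ-Kiselev lemma \cite{CK}. Its proof
combines Orlicz's averaging over signs with the stopping time argument behind
the embedding of $V^p$ in $U^q$ \cite{KT,HHK}, which is all that we keep of
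that theory. Telescoping the nonlinearity is the paralinearization device of
Bony and Meyer \cite{Meyer}, and contracting in a weak metric goes back to Kato
\cite{Kato}. Our contribution is the reduction described above.
\end{remark}

Section \ref{SEC:2} contains the probabilistic input and Section \ref{SEC:3}
the linear and bilinear estimates. The nonlinear estimates are proved in
Section \ref{SEC:4}, and the theorems in Section \ref{SEC:5}.

\section{A probabilistic lemma}\label{SEC:2}

The letters $K,M,N$ denote dyadic numbers $\geq1$. Let $0\leq\chi\leq1$ be
smooth, equal to $1$ for $|\xi|\leq1$, and supported in $|\xi|\leq2$. Put
$\LP_{\leq N}=\chi(D/N)$, $\LP_{\leq1/2}=0$, and
$\LP_N=\LP_{\leq N}-\LP_{\leq N/2}$. We write $u_N=\LP_Nu$ and
$u_{\leq N}=\LP_{\leq N}u$. The range of $\LP_N$ on $L^2$ lies in $L^2_N$, the
space of $L^2$-functions with Fourier support in $\{N/2\leq|\xi|\leq2N\}$ (in
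$\{|\xi|\leq2\}$ if $N=1$).

Throughout, $I$ is a closed interval of positive, possibly infinite, length
containing $0$. Space-time norms and integrals are over $I\times\R^d$, and no
constant depends on $I$. Set
\[
r:=\frac{6d}{3d-4},\qquad Z:=L^3_tL^{3d}_x .
\]
Since $\frac23+\frac dr=\frac d2$, we have the Strichartz estimate
\cite{GV,KeelTao}
\begin{equation}\label{Str}
\|S(t)f\|_{L^3_tL^r_x}\les\|f\|_{L^2}.
\end{equation}
Since $\frac dr-\frac13=\scr$, Bernstein's inequality gives
\begin{equation}\label{Bern}
\|u\|_Z\les M^{\scr}\|u\|_{L^3_tL^r_x}
\end{equation}
when the spatial frequencies of $u$ lie in a cube of side $4M$, with any
center. Finally, \eqref{subg} implies Khintchine's inequality
\cite[Lemma 3.1]{BT}:
\begin{equation}\label{Khin}
\Big\|\sum_nc_ng_n\Big\|_{L^p(\Omega)}\les\sqrt p\,\|c_n\|_{\ell^2},
\qquad 2\leq p<\infty.
\end{equation}

\begin{lemma}\label{LEM:prob}
Let $\phi\in H^s(\R^d)$, $\lambda>0$, and $\tau=\min(1,|I|^{1/3})$. Outside an
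event of probability less than $C\exp(-c\lambda^2/\|\phi\|_{H^s}^2)$, we have
$\phi^\omega\in H^s$ and
\[
\|\LP_N\phi^\omega\|_{L^2}\leq\lambda N^{-s},\qquad
\|S(t)\LP_N\phi^\omega\|_Z\leq\tau\lambda N^{-s}\qquad\text{for all }N.
\]
\end{lemma}

\begin{proof}
If $\widehat f$ is supported in a cube of side $2$, then
$\|S(t)f\|_Z\les\tau\|f\|_{L^2}$. Indeed, this follows from \eqref{Str} and
\eqref{Bern} if $|I|\geq1$, and from Bernstein's inequality
$\|S(t)f\|_{L^{3d}}\les\|f\|_{L^2}$ otherwise. For $p\geq3d$, Minkowski's
inequality and \eqref{Khin} therefore give
\[
\big\|\|S(t)\LP_N\phi^\omega\|_Z\big\|_{L^p(\Omega)}
\les\sqrt p\,\Big(\sum_n\|S(t)\psi(D-n)\phi_N\|_Z^2\Big)^{\frac12}
\les\sqrt p\,\tau\|\phi_N\|_{L^2}.
\]
In the same way,
$\big\|\|\LP_N\phi^\omega\|_{L^2}\big\|_{L^p(\Omega)}\les\sqrt p\,\|\phi_N\|_{L^2}$.
Hence
\[
\Lambda:=\Big(\sum_NN^{2s}\big(\|\LP_N\phi^\omega\|_{L^2}^2
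+\tau^{-2}\|S(t)\LP_N\phi^\omega\|_Z^2\big)\Big)^{\frac12}
\]
satisfies $\|\Lambda\|_{L^p(\Omega)}\leq C_0\sqrt p\,\|\phi\|_{H^s}$. Take
$p=\lambda^2/(eC_0\|\phi\|_{H^s})^2$. Then $P(\Lambda>\lambda)<e^{3d-p}$, by
Chebyshev's inequality if $p\geq3d$ and trivially if $p<3d$.
\end{proof}

\section{Space-time norms and their properties}\label{SEC:3}

Let
\[
\|u\|_X:=\max\big(\|u\|_{L^\infty_tL^2_x},\|u\|_{L^3_tL^r_x}\big),\qquad
\I F(t):=-i\int_0^tS(t-t')F(t')\,dt'.
\]
Since $\frac2{3d}+\frac1r=\frac12$, H\"older's inequality gives
\begin{equation}\label{Hol}
\|fgh\|_{L^1_tL^2_x}\leq\|f\|_Z\|g\|_Z\|h\|_X,\qquad
\|fh\|_{L^2_{t,x}}\leq\|f\|_Z\|h\|_X.
\end{equation}
The second bound follows from the first, because
$\|fh\|_{L^2_{t,x}}^2\leq\|f^2h\|_{L^1_tL^2_x}\|h\|_{L^\infty_tL^2_x}$.

For $u=S(t)f+\I F$, put $\|u\|_Y:=\|f\|_{L^2}+\|F\|_{L^1_tL^2_x}$. Such a
function is dominated by a superposition of free waves:
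\begin{equation}\label{sup}
|u(t)|\leq|S(t)f|+\int_I\big|S(t)\big(S(-t')F(t')\big)\big|\,dt'.
\end{equation}
In particular, \eqref{Str} and Minkowski's inequality yield
\begin{equation}\label{XY}
\|u\|_X\les\|u\|_Y.
\end{equation}

\begin{lemma}[Bilinear estimate]\label{LEM:bil}
Let $M,N$ be any dyadic numbers. If $u=S(t)f+\I F$ with $f,F(t)\in L^2_M$, and
$h\in L^2_N$, then
\[
\|u\,S(t)h\|_{L^2_{t,x}}\les M^{\frac{d-1}2}N^{-\frac12}\|u\|_Y\|h\|_{L^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{sup} we may assume $F=0$, and then $I=\R$. If $N\les M$, then
\eqref{Hol}, \eqref{Bern}, and \eqref{Str} give the estimate with constant
$M^{\scr}\les M^{\frac{d-1}2}N^{-\frac12}$.

Let $N\gg M$. After splitting $h$ into $d$ pieces and relabeling coordinates,
we may assume $|\zeta_1|\ges N$ for $\zeta$ in the support of $\widehat h$.
Write $\xi=(\xi_1,\xi')$. For fixed $\xi'$, the map
$(\xi_1,\zeta)\mapsto(|\xi|^2+|\zeta|^2,\xi+\zeta)$ is at most two-to-one, and
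its Jacobian is $2|\xi_1-\zeta_1|\ges N$ on the support of
$\widehat f(\xi)\widehat h(\zeta)$. For $\|G\|_{L^2(\R^{1+d})}=1$, the
Cauchy-Schwarz inequality, first in $(\xi_1,\zeta)$ and then in $\xi'$, gives
\begin{align*}
\iint\big|G(|\xi|^2+|\zeta|^2,\xi+\zeta)\widehat f(\xi)\widehat h(\zeta)\big|
\,d\xi\,d\zeta
&\les N^{-\frac12}\|h\|_{L^2}\int_{|\xi'|\leq2M}
\|\widehat f(\cdot,\xi')\|_{L^2}\,d\xi'\\
&\les M^{\frac{d-1}2}N^{-\frac12}\|f\|_{L^2}\|h\|_{L^2}.
\end{align*}
The claim follows by Plancherel's theorem and duality.
\end{proof}

We shall measure forcing terms by
\[
[G]_N:=\sup\Big\{\iint|G|\,|S(t)h|\,dx\,dt:\ h\in L^2_N,\ \|h\|_{L^2}\leq1\Big\}.
\]
This quantity is subadditive, monotone in $|G|$, and at most
$\|G\|_{L^1_tL^2_x}$.

\begin{lemma}[Testing against free waves]\label{LEM:test}
For $G\in L^1_tL^2_x$, we have $\|\LP_N\I G\|_X\les[G]_N$.
\end{lemma}

\begin{proof}
By monotone convergence and homogeneity, it suffices to show that
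$\|\LP_N\I G\|_X\les1$ when $I$ is compact and $[G]_N\leq1$. Write
$\LP_N\I G(t)=S(t)f(t)$, so that $f\in C(I;L^2)$ and $f(0)=0$. For
$t_0<\dots<t_J$ in $I$, any signs, and $\|h\|_{L^2}\leq1$,
\[
\Big|\Big\langle\sum_{j=1}^J\pm\big(f(t_j)-f(t_{j-1})\big),h\Big\rangle\Big|
\leq\iint|G|\,|S(t)\LP_Nh|\,dx\,dt\leq1.
\]
So each signed sum has $L^2$-norm at most $1$. Averaging the square of this
norm over all choices of signs, we get
\begin{equation}\label{var}
\sum_{j=1}^J\|f(t_j)-f(t_{j-1})\|_{L^2}^2\leq1.
\end{equation}
In particular, $\|f\|_{L^\infty_tL^2_x}\leq1$.

Given $k\geq1$, let $t_0=\min I$, and let $t_j$ be the first time after
$t_{j-1}$ at which $\|f(t_j)-f(t_{j-1})\|_{L^2}=2^{-k}$. By \eqref{var}, this
process ends after at most $4^k$ steps. Let $f^k(t)$ be the value of $f$ at the
last $t_j\leq t$, and put $f^0=0$. Then
$\|f-f^k\|_{L^\infty_tL^2_x}\leq2^{-k}$ for all $k\geq0$. Thus $f^{k+1}-f^k$ is
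a step function with $O(4^k)$ steps, whose values have $L^2$-norm $O(2^{-k})$.
Applying \eqref{Str} on each step, we obtain
\[
\|S(t)f(t)\|_{L^3_tL^r_x}\leq\sum_{k\geq0}\|S(t)(f^{k+1}-f^k)(t)\|_{L^3_tL^r_x}
\les\sum_{k\geq0}4^{k/3}2^{-k}\les1.\qedhere
\]
\end{proof}

\section{Nonlinear estimates}\label{SEC:4}

Fix $s>s_d$. The number of derivatives that we gain is
$\theta:=\frac{d-2}{d+1}\in(0,1)$. It satisfies
\begin{equation}\label{num}
s_d+\theta=\scr,\qquad (d-1)\theta=2s_d,\qquad (1-\theta)\scr=\tfrac32\theta.
\end{equation}
Put $\sigma:=s+\theta>\scr$ and $m:=3/(1-\theta^2)$. Let $0<\eta\leq1\leq R$
and $\delta:=(\eta/R)^m\leq\eta$. In this section, $z=S(t)u_0$ is any free wave
such that
\begin{equation}\label{data}
\|\LP_Nu_0\|_{L^2}\leq RN^{-s},\qquad\|z_N\|_Z\leq\delta N^{-s}
\qquad\text{for all }N.
\end{equation}

We take the forcing term as the unknown. The function $u=z+\I F$ solves
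\eqref{NLS} if $F$ is a fixed point of
\[
\Gamma F:=\pm\N(z+\I F).
\]
We look for $F$ in the set
\[
B:=\big\{F\in L^1_tL^2_x:\ \|F_N\|_{L^1_tL^2_x}\leq RN^{-s}\ \text{ and }\
\|\I F_N\|_X\leq\eta N^{-\sigma}\ \text{ for all }N\big\}.
\]
The first condition gives access to Lemma \ref{LEM:bil}, and the second records
the gain of regularity.

\begin{proposition}\label{PROP:NL}
There is $C_1=C_1(d,s)$ such that, under \eqref{data}, for all $F,F'\in B$ and
all $N$,
\begin{align}
\|\Gamma F-\Gamma F'\|_{L^1_tL^2_x}&\leq C_1\eta^2\|F-F'\|_{L^1_tL^2_x},
\label{nl1}\\
\|\LP_N\Gamma F\|_{L^1_tL^2_x}&\leq C_1\eta^2RN^{-s},\label{nl2}\\
\|\LP_N\I\Gamma F\|_X&\leq C_1\eta^3N^{-\sigma}.\label{nl3}
\end{align}
\end{proposition}

\begin{proof}
Let $v=\I F$, $u=z+v$, and $U:=\sum_M(|z_M|+|v_M|)$. By \eqref{data},
\eqref{Bern}, and $\sigma>\scr$,
\begin{equation}\label{U}
\|u\|_Z\leq\|U\|_Z\les\sum_M\big(\delta M^{-s}+\eta M^{\scr-\sigma}\big)\les\eta.
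\end{equation}

\smallskip\noindent
$\bullet$ {\bf Step 1:} Estimates without gain.

The inequality $|\N(u)-\N(u')|\les(|u|^2+|u'|^2)|u-u'|$, together with
\eqref{Hol}, \eqref{U}, and \eqref{XY}, gives \eqref{nl1}. It also shows that
the differences $G^K:=\N(u_{\leq K})-\N(u_{\leq K/2})$ satisfy
\begin{equation}\label{GK}
|G^K|\les U^2|u_K|\leq U^2|v_K|+U^2|z_K|.
\end{equation}
By \eqref{XY}, $\|u_K\|_X\les RK^{-s}$. Hence \eqref{Hol} gives
$\|G^K\|_{L^1_tL^2_x}\les\eta^2RK^{-s}$, and likewise $\N(u_{\leq K})\to\N(u)$
in $L^1_tL^2_x$. The frequencies of $G^K$ lie in $|\xi|\leq6K$, so
\begin{equation}\label{tele}
\LP_N\N(u)=\sum_{K\geq N/12}\LP_NG^K.
\end{equation}
Summing the geometric series proves \eqref{nl2}.

\smallskip\noindent
$\bullet$ {\bf Step 2:} The weighted estimate.

We claim that
\begin{equation}\label{key}
[U^2z_K]_N\les\eta^3K^{-s}N^{-\theta}\qquad\text{for }K\geq N/12.
\end{equation}
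Let $w=S(t)h$ with $h\in L^2_N$ and $\|h\|_{L^2}\leq1$. Since $s>s_d$, the
triangle inequality in $L^2(|z_Kw|\,dx\,dt)$ reduces \eqref{key} to
\begin{equation}\label{diag}
\iint|y|^2|z_Kw|\,dx\,dt\les\eta^3K^{-s}N^{-\theta}M^{-2(s-s_d)}
\qquad\text{for }y\in\{z_M,v_M\}
\end{equation}
and all $M$. The left-hand side is at most
$\|yz_K\|_{L^2_{t,x}}\|yw\|_{L^2_{t,x}}$. We estimate each factor both by
\eqref{Hol} and by Lemma \ref{LEM:bil}, using $\|y\|_Y\leq RM^{-s}$ and
$K\ges N$. With $\kappa:=M^{\frac{d-1}2}N^{-\frac12}$, this gives
\begin{align*}
\|yz_K\|_{L^2_{t,x}}&\les K^{-s}\min\big(\delta\|y\|_X,\ R^2M^{-s}\kappa\big)
\leq K^{-s}\big(\delta\|y\|_X\big)^a\big(R^2M^{-s}\kappa\big)^{1-a},\\
\|yw\|_{L^2_{t,x}}&\les\min\big(\|y\|_Z,\ RM^{-s}\kappa\big)
\leq\|y\|_Z^b\big(RM^{-s}\kappa\big)^{1-b}
\end{align*}
for any $a,b\in[0,1]$. We choose
\[
a=1-\theta^2,\qquad b=(1-\theta)^2,\qquad\text{so that}\quad a+b=2-2\theta.
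\]
For this choice,
\begin{equation}\label{ab}
\|y\|_X^a\|y\|_Z^b\les R^aM^{-(a+b)s}.
\end{equation}
For $y=z_M$, this is immediate from \eqref{data} and \eqref{Str}. For $y=v_M$,
\eqref{Bern} bounds the left-hand side by a multiple of
$M^{b\scr-(a+b)(s+\theta)}$, and \eqref{num} gives
$b\scr=\frac32\theta(1-\theta)\leq(a+b)\theta$.

Multiplying the two estimates and using \eqref{ab}, we arrive at
\[
\iint|y|^2|z_Kw|\,dx\,dt\les\delta^aR^{3-a-b}K^{-s}M^{-2s}\kappa^{2\theta}.
\]
Since $\delta^aR^3=\eta^3$ and $\kappa^{2\theta}=M^{2s_d}N^{-\theta}$, this
proves \eqref{diag}.

\smallskip\noindent
$\bullet$ {\bf Step 3:} The gain of regularity.

By \eqref{Hol} and \eqref{U},
$[U^2v_K]_N\leq\|U\|_Z^2\|v_K\|_X\les\eta^3K^{-\sigma}$. Combining this with
\eqref{tele}, Lemma \ref{LEM:test}, \eqref{GK}, and \eqref{key}, we obtain
\[
\|\LP_N\I\N(u)\|_X\les\sum_{K\geq N/12}[G^K]_N
\les\eta^3\sum_{K\geq N/12}\big(K^{-\sigma}+K^{-s}N^{-\theta}\big)
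\les\eta^3N^{-\sigma},
\]
which is \eqref{nl3}.
\end{proof}

\section{Proofs of Theorems \ref{THM:1} and \ref{THM:2}}\label{SEC:5}

Fix $\eta\in(0,1]$ with $C_1\eta^2\leq\frac12$. We first solve \eqref{NLS} on
$I$ for any $u_0\in H^s$ that satisfies \eqref{data} with some $R\geq1$.

The set $B$ contains $0$, and it is closed in $L^1_tL^2_x$ by \eqref{XY}. By
Proposition \ref{PROP:NL}, $\Gamma$ maps $B$ to itself and is a contraction.
Let $F$ be its fixed point and $v=\I F$. Then $u=z+v$ solves \eqref{NLS}, and
$u\in Z$ by \eqref{U}.

Because $F\in L^1_tL^2_x$, each $S(-t)v_N(t)$ is continuous in $L^2$ and, if
$I=\R$, has limits as $t\to\pm\infty$. Since
$\|v_N\|_{L^\infty_tL^2_x}\leq N^{-\sigma}$, the series $\sum_NS(-t)v_N(t)$
converges in $H^\rho$, uniformly in $t$, for every $\rho<\sigma$. Taking
$\rho=\max(s,\scr)$, we find that $v\in C(I;H^{\scr})$ and $u\in C(I;H^s)$. If
$I=\R$, we also find that $S(-t)v(t)$ converges in $H^{\scr}$ as
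$t\to\pm\infty$.

For uniqueness, let $u'\in C_tL^2_x\cap Z$ be another solution, and let
$J\subset I$ be a compact interval. Since $r$ and $6$ lie between $2$ and $3d$,
we have $u'\in X(J)$ and $\N(u')\in L^1(J;L^2)$. If $u$ and $u'$ agree at some
time in $J$, then \eqref{XY} and \eqref{Hol} give
\[
\|u-u'\|_{X(J)}\les\big(\|u\|_{Z(J)}^2+\|u'\|_{Z(J)}^2\big)\|u-u'\|_{X(J)}.
\]
So $u=u'$ on $J$ when $J$ is short. The set of times where $u=u'$ is thus open
and closed in $I$, and it contains $0$.

It remains to check that the random data satisfy \eqref{data}.

\begin{proof}[Proof of Theorem \ref{THM:1}]
Take $I=[-T,T]$ and
\[
\gamma=\frac{2}{3(m+1)},\qquad R=T^{-\gamma/2},\qquad\lambda=\tfrac12\eta^mR.
\]
Then $\lambda\leq R$. Moreover $\tau\leq2T^{1/3}=2R^{-m-1}$, so that
$\tau\lambda\leq(\eta/R)^m=\delta$. By Lemma \ref{LEM:prob}, $u_0=\phi^\omega$
lies in $H^s$ and satisfies \eqref{data} on an event $\Omega_T$ with
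\[
P(\Omega_T^c)<C\exp\Big(-\frac{c\,\eta^{2m}}{4T^\gamma\|\phi\|_{H^s}^2}\Big).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Take $I=\R$, $R=1$, and $\lambda=\delta=\eta^m$. By Lemma \ref{LEM:prob}
applied to $\eps\phi$, the datum $u_0=\eps\phi^\omega$ lies in $H^s$ and
satisfies \eqref{data} on an event $\Omega_\eps$ with
$P(\Omega_\eps^c)<C\exp\big(-c\eta^{2m}/(\eps^2\|\phi\|_{H^s}^2)\big)$.
\end{proof}

\begin{remark}\label{REM:uniq}
For $d\geq4$, the endpoint Strichartz estimate \cite{KeelTao} also gives
uniqueness in $z+C(I;H^{\scr})$, with no auxiliary space. Let $u'$ be a
solution in this class and $h=u'-u$. Then $h\in C(I;L^2\cap L^d)$. As
$r\leq\frac{2d}{d-2}\leq d$, the norm of $h$ in
$E:=X\cap L^2_tL^{2d/(d-2)}_x$ is finite on compact intervals. We have
$|\N(u')-\N(u)|\les|u|^2|h|+|h|^3$, and we place these two terms in
$L^1_tL^2_x$ and $L^2_tL^{2d/(d+2)}_x$, respectively. On a compact interval
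containing a time where $h$ vanishes, this yields
\[
\|h\|_E\les\big(\|u\|_Z^2+\|h\|_{L^\infty_tL^d_x}^2\big)\|h\|_E .
\]
The factor in parentheses is small if the interval is short, so $h=0$ as
before.
\end{remark}

\end{document}
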